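\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FT}{\mathbb{F}_2}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Davenport Constant for Rings with Unit Group $C_m\times C_2^t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng expressed the Davenport constant of a finite commutative ring as a maximum
involving Davenport constants of groups, most of which are unknown. We turn his
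expression into a closed formula for every ring with unit group
$C_m\times C_2^t$, where $m$ is odd and $m\ge 70t$. The main step is the exact
value $D(C_m\times C_2^t)=2m+t-1+\lfloor (t-2)/3\rfloor$ for $t\ge2$ in this
range. We also prove $D(C_m\times C_2^t)\le 2m+2t-2$ for all odd $m$ and all
$t\ge1$, which evaluates the constant for a further class of rings with no size
condition.
\end{abstract}
\maketitle

\section{Introduction}
The Davenport constant bounds the length of a product in which no factor is
redundant. It was first studied for abelian groups, and later for commutative
semigroups and rings.

\begin{definition}
A sequence in a finite commutative monoid $S$ is \emph{irreducible} if no proper
subsequence has the same product. The \emph{Davenport constant} $D(S)$ is one
more than the greatest length of an irreducible sequence.
\end{definition}

\begin{definition}
For a finite commutative unital ring $R$ with unit group $U(R)$, let $D(R)$ be
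the Davenport constant of its multiplicative monoid, and put
$\Delta(R)=D(R)-D(U(R))$.
\end{definition}

In a group, a sequence is irreducible exactly when it is \emph{zero-sum free},
that is, when no nonempty subsequence sums to zero. We use the following
conventions.
\begin{itemize}
\item $C_n$ is the cyclic group of order $n$, and $m$ is always odd.
\item We write $C_m\times C_2^t$ additively, as $\FT^t\times\BZ/m\BZ$. An
element $x=(v(x),y(x))$ has \emph{vector} $v(x)$ and \emph{label} $y(x)$.
\item Subsequences are sets of positions. $\Sigma(A)$ is the set of sums of
subsequences of $A$, the empty one included.
\item For $a\in\FT$, we write $[a]$ for the corresponding integer $0$ or $1$.
\end{itemize}

\section{Previous Results}
The starting point is the following reduction from rings to groups.

\begin{theorem}[Deng, 2016, \cite{Deng}]\label{deng}
Write a finite commutative ring as
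\begin{equation}\label{decomp}
R=(\BZ/2\BZ)^{k_1}\times(\BZ/4\BZ)^{k_2}\times(\BZ/8\BZ)^{k_3}
\times(\FT[x]/(x^2))^{k_4}\times R',
\end{equation}
where none of the four displayed rings is a local factor of $R'$. Then
\[
D(R)=k_1+\max_{0\le a\le k_2+k_4,\ 0\le b\le k_3}
\Big[D\big(U(R')\times C_2^{\,k_2+2k_3+k_4-a-2b}\big)+2a+3b\Big].
\]
\end{theorem}

It follows that $k_1\le\Delta(R)\le k_1+k_2+k_3+k_4$. To evaluate $D(R)$ or
$\Delta(R)$, however, one must know how $D(G\times C_2^j)$ depends on $j$. Deng
asked for $\Delta(R)$ when $R=\BZ/n\BZ$ or $R=\FT[x]/(f)$. He singled out the
rings $\FT[x]/(x^2f^2)$ with $f$ irreducible, which he treated for
$\deg f\le4$. Wang and Gao \cite{WangGao} posed the same problem for products of
residue class rings.

If $U(R')$ is a $2$-group, Olson's theorem \cite{Olson} evaluates the maximum.
The next case is that of the groups $C_m\times C_2^t$, which are also written
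$C_2^{t-1}\oplus C_{2m}$.

\begin{theorem}[Olson \cite{Olson}; Baayen and van Emde Boas, see \cite{vEB}]
\label{small}
For odd $m\ge3$ and $t\ge1$ we have $D(C_m\times C_2^t)\ge 2m+t-1$, with
equality if and only if $t\le4$.
\end{theorem}

Savchev and Chen \cite{SC} determined the constant for $t=5$ and $m\ge70$, and
Zhao \cite{Zhao} did so for $t=6$ and $m\ge149$. We know of no exact value for
large $m$ with $t\ge7$. For general $t$, Mazur \cite{Mazur} and Liu
\cite{Liu20} gave lower bounds, and Plagne and Schmid \cite{PS} gave upper
bounds. The opposite range, in which $t$ is large compared with $m$, was studied
recently by Liu. Besides exact values for $m=3$ on intervals of $t$, his results
include the following.

\begin{theorem}[Liu, 2026, \cite{Liu26}]\label{liu}
If $m$ is an odd prime and $t\ge16(m-1)$, then
\[
D(C_m\times C_2^t)<2m+t-1+(m-1)\log_2\frac{t}{m-1}.
\]
\end{theorem}

\section{Summary of New Results}
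Put
\[
\gamma(t)=\Big\lfloor\frac{t-2}{3}\Big\rfloor\quad(t\ge0,\ t\ne1),
\qquad \gamma(1)=0.
\]
In particular $\gamma(0)=-1$. Our main result removes both the maximum and the
unknown constants from Theorem \ref{deng}.

\begin{theorem}\label{ring}
Let $R$ be as in \eqref{decomp}, with $U(R')\simeq C_m\times C_2^s$ and $m\ge3$
odd. Put $t=s+k_2+2k_3+k_4$, so that $U(R)\simeq C_m\times C_2^t$, and assume
$t\ge1$.
\begin{enumerate}
\item If $m\ge70t$, then
\begin{align*}
D(R)&=2m+s-1+\gamma(s)+k_1+2k_2+3k_3+2k_4,\\
\Delta(R)&=k_1+k_2+k_3+k_4+\gamma(s)-\gamma(t).
\end{align*}
\item If $s\le1$ and $k_3=0$, then the formula for $D(R)$ holds for every $m$.
\end{enumerate}
\end{theorem}

For example, if $f$ is irreducible of degree $d\ge10$, then
$\Delta(\FT[x]/(x^2f^2))$ is $0$ when $d\equiv1\pmod3$ and is $1$ otherwise.
Theorem \ref{ring} rests on the following result about groups.

\begin{theorem}\label{group}
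Let $m\ge3$ be odd and let $t\ge1$.
\begin{enumerate}
\item $D(C_m\times C_2^t)\le 2m+2t-2$.
\item If $m>\gamma(t)$, then $D(C_m\times C_2^t)\ge 2m+t-1+\gamma(t)$.
\item If $m\ge70t$, then $D(C_m\times C_2^t)=2m+t-1+\gamma(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) bounds the Davenport constant by the sum of the invariant factors. Gao
and Geroldinger \cite{GG} conjectured this for all finite abelian groups, and
Wang \cite{Wang} has shown that it fails in general.
\end{remark}

A condition such as $m\ge70t$ is needed for both inequalities in (3).

\begin{proposition}\label{sharp}
The value $2m+t-1+\gamma(t)$ is larger than $D(C_m\times C_2^t)$ when $m$ is an
odd prime and $t\ge16(m-1)$. It is smaller than $D(C_m\times C_2^t)$ when
$(m,t)=(5,12)$.
\end{proposition}
\begin{proof}
In the first case $(m-1)\log_2(t/(m-1))\le t/4\le\gamma(t)$, and Theorem
\ref{liu} applies. In the second, give the label $1$ to each of the $24$ columns
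of a parity-check matrix of the extended binary Golay code. The nonzero weights
of this code are $8,12,16,24$, and none is divisible by $5$. The sequence is
therefore zero-sum free, so $D(C_5\times C_2^{12})\ge25>24$.
\end{proof}

The subsequences whose vectors sum to zero form a binary linear code, and the
label sum is a function on it that vanishes only at the origin. This viewpoint
is standard; see \cite{PS,Liu26}. We first build such a function from a
self-orthogonal code, and then prove the uniform bound (1). Next we show that
almost all terms of a long zero-sum free sequence share a label. This lets us
replace the odd modulus by a power of $2$, where a $2$-adic argument gives the
matching upper bound.

\section{A construction from self-orthogonal codes}
\begin{proposition}\label{lower}
Let $m>g\ge1$ and $t\ge3g+2$. Then $C_m\times C_2^t$ has a zero-sum free
sequence of length $2m+t-2+g$.
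\end{proposition}
\begin{proof}
Adjoining a new factor $C_2$ and its generator increases both $t$ and the length
by one, so we may take $t=3g+2$. For $a_i,b_i,z_i\in\FT$ $(1\le i\le g)$, put
\[
e_i=a_i+b_i+z_1+\dots+z_{i-1},\qquad z=z_1+\dots+z_g.
\]
Let $K\subseteq\FT^{6g+1}$ be the code of dimension $3g$ whose words consist of
the $g$ blocks
\[
(a_i,\ a_i+z_i,\ b_i,\ b_i+z_i,\ e_i,\ e_i+z_i),
\]
followed by the coordinate $z$. The inner product of the $i$th blocks of two
words is $z_iz_i'+\sum_{j<i}(z_jz_i'+z_j'z_i)$. These add up to $zz'$, which
cancels the contribution of the last coordinate. So $K$ is self-orthogonal, and
\[
\phi(c)=\tfrac12\wt(c)-\sum_i[e_i]
\]
is an integer-valued function on $K$ that is additive modulo $2$.

The $i$th block contributes $[a_i]+[b_i]$ to $\phi$ if $z_i=0$, and
$\frac32-[e_i]$ if $z_i=1$. The last coordinate contributes $\frac12[z]$, which
vanishes unless some $z_i=1$. Hence $1\le\phi(c)\le2g$ for $c\ne0$.

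Both modulo $2$ and modulo $m$, the function $\phi$ is a linear combination of
the $[c_j]$. By the Chinese remainder theorem there are $w_j\in\BZ/2m\BZ$ with
$\sum_jw_j[c_j]\equiv\phi(c)\pmod{2m}$ on $K$. Let $v_j$ be the image of the
$j$th unit vector in $V=\FT^{6g+1}/K$. In
$V\times\BZ/2m\BZ\simeq C_m\times C_2^{3g+2}$, take the $6g+1$ terms $(v_j,w_j)$
together with $2m-1-2g$ copies of $(0,1)$. A nonempty subsequence whose first
coordinates sum to zero has second coordinate in $[1,2m-1]$. So the sequence is
zero-sum free, and its length is $2m+4g$.
\end{proof}

\begin{remark}
For $g=1$, $K$ is the simplex code of length $7$ behind Baayen's example, and
direct sums of simplex codes are used in \cite{Liu26}. Here each further block
costs six coordinates instead of seven. The same saving appears in the gate
counts of Campbell and Howard \cite{CH}.
\end{remark}

\section{A uniform upper bound}
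Let $A$ be a sequence in $C_m\times C_2^t$. Call a subsequence
\emph{$2$-independent} if it splits into two parts, each with linearly
independent vectors. By the matroid union theorem \cite[Chapter 11]{Oxley},
these are the independent sets of a matroid, of rank
\[
\rho(A)=\min_{F\subseteq A}\big(\abs{A\setminus F}+2\dim\langle v(F)\rangle\big)
\le2t.
\]
Put $\nu(A)=\abs A-\rho(A)$, and call $X\subseteq A$ \emph{removable} if
$\rho(A\setminus X)=\rho(A)$.

\begin{lemma}\label{matroid}
Let $X\subseteq A$ be removable.
\begin{enumerate}
\item If $Y\subseteq A$ and $\abs X<\nu(A)-\nu(A\setminus Y)$, then some term of
$Y\setminus X$ can be added to $X$ so that it stays removable.
\item There are disjoint $B_1,B_2\subseteq A\setminus X$ whose vectors form two
bases of the same subspace, and this subspace contains $v(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The removable sets are the independent sets of the dual matroid, in which $Y$
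has rank $\nu(A)-\nu(A\setminus Y)$. This gives (1). For (2), take a
$2$-independent set $B_1'\sqcup B_2'\subseteq A\setminus X$ of size $\rho(A)$,
and take $F$ attaining the minimum above. Comparing sizes shows that
$A\setminus F\subseteq B_1'\cup B_2'$ and that each $B_j=B_j'\cap F$ gives a
basis of $\langle v(F)\rangle$. In particular $X\subseteq F$.
\end{proof}

\begin{proposition}\label{uniform}
If $A$ is zero-sum free in $C_m\times C_2^t$, then $\nu(A)\le\max(0,2m-3)$.
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=1$ the vectors are independent and $\nu(A)=0$.
Let $m\ge3$, put $L=2m-3$, and suppose $\nu(A)\ge L+1$.

\emph{Choosing terms.} We choose terms $x_L,\dots,x_1,x_0$, in this order, that
form a removable set. Write $y_i=y(x_i)$. Let $H$ be a proper subgroup of
$\BZ/m\BZ$ of order $h$. By induction, the terms with label in $H$ have
$\nu\le\max(0,2h-3)$. So Lemma \ref{matroid}(1) lets us choose $x_i$ with
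$y_i\notin H$, provided that $h=1$ or $2h\le i+1$. We decide which subgroup to
avoid as follows.
\begin{itemize}
\item For odd $i$, avoid the subgroup of order $(i+1)/2$.
\item For even $i$, avoid the largest of the subgroups
$\langle y_{i+1},\dots,y_j\rangle$, $j>i$, that has order at most $i/2$.
\end{itemize}
If there is no such subgroup, avoid $\{0\}$. Then every $y_i$ is nonzero, and for
each nontrivial proper subgroup $H$ of order $h$,
\begin{equation}\label{runs}
y_a,\dots,y_b\in H\ \text{ and }\ b-a+1\ge h\quad\Longrightarrow\quad b\le2h-2.
\end{equation}
Indeed, $y_{2h-1}\notin H$, so otherwise $a\ge2h$. Then
$y_i\notin\langle y_{i+1},\dots,y_b\rangle$ for each even $i\in[a,b-1]$. There
are at least $(h-1)/2$ such $i$, and $y_b\neq0$. This gives $h\ge3^{(h+1)/2}$,
which is false.

\emph{Growth of the fibres.} Take $B_1,B_2$ from Lemma \ref{matroid}(2), with
common span $V'$, and put
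\[
P_0=x_0+\Sigma(B_1),\qquad P_i=P_{i-1}\cup(P_{i-1}+x_i)\quad(1\le i\le L).
\]
For $v\in V'$ let $P_i(v)=\{y:(v,y)\in P_i\}$ and
$\delta_i(v)=\abs{P_i(v)}-\abs{P_{i-1}(v)}$. Each $P_0(v)$ is a single point. No
$P_L(v)$ is all of $\BZ/m\BZ$, since a subsequence of $B_2$ would then complete
a nonempty zero sum.

Fix $v$, write $Q_i=P_i(v)$, and put
\[
g_i=\delta_i(v)+\delta_i(v+v(x_i))\quad(1\le i\le L),\qquad
g_{L+1}=m-\abs{Q_L}\ge1.
\]
If $p\in P_{i-1}$ and $p+2x_i\notin P_{i-1}$, then $p+x_i$ or $p+2x_i$ lies in
$P_i\setminus P_{i-1}$. Hence, for $i\le L$,
\begin{equation}\label{growth}
g_i\ge\abs{Q_i}-\abs{Q_{i-1}},\qquad
g_i\ge\abs{(Q_{i-1}+2y_i)\setminus Q_{i-1}}.
\end{equation}

Call $j$ \emph{good} if $g_1+\dots+g_j\ge j$. Thus $0$ is good. We show that if
$j\le L$ is good, then so is some larger index. This is clear if $g_{j+1}\ge1$.
Otherwise $j<L$, and by \eqref{growth} the stabilizer $H$ of $Q_j$ contains
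$y_{j+1}$. So $H$ is a nontrivial proper subgroup, of order $h$ say. Let $j'>j$
be the first index with $y_{j'}\notin H$, or $j'=L+1$ if there is none, and put
$\delta=\abs{Q_{j'-1}}-\abs{Q_j}$. In the first case $(Q_j+2y_{j'})\setminus Q_j$
contains a coset of $H$, and in the second case the complement of $Q_j$ does. In
both cases $g_{j'}\ge h-\delta$, so \eqref{growth} gives
\[
g_{j+1}+\dots+g_{j'}\ge h.
\]
If $j'-j\le h$, then $j'$ is good. If not, then $j'\le2h-1$ by \eqref{runs}.
Since $g_1+\dots+g_j\ge\abs{Q_j}-1\ge h-1$, the index $j'$ is again good.

It follows that $L+1$ is good for every $v$. Let $\varepsilon\ge1$ be the mean
of $g_{L+1}$ over $v\in V'$. The mean of $g_1+\dots+g_L$ is
$2(m-1-\varepsilon)$. Hence $2m-2-\varepsilon\ge L+1=2m-2$, a contradiction.
\end{proof}

Since $\abs A=\nu(A)+\rho(A)\le2m-3+2t$, this proves Theorem \ref{group}(1).

\section{Long zero-sum free sequences}\label{structure}
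Throughout this section $t\ge3$, $m\ge70t$, $r=t-1$, and $A$ is a zero-sum free
sequence in $G=C_m\times C_2^t$ of length $n\ge2m+r$. Since $D(C_2^t)=t+1$,
\begin{equation}\label{disjoint}
\text{$A$ has at most $t$ disjoint nonempty subsequences with label sum zero.}
\end{equation}
We use Kneser's theorem \cite{Kneser}: if a sum $P=P_1+\dots+P_j$ of nonempty
subsets of a finite abelian group has stabilizer $H$, then
$\abs P\ge\abs H+\sum_i(\abs{P_i+H}-\abs H)$.

\begin{lemma}\label{majority}
Some generator of $\BZ/m\BZ$ is the label of at least $m+2t+1$ terms of $A$.
\end{lemma}
\begin{proof}
Delete a maximal family of disjoint subsequences of length one or two with label
sum zero. By \eqref{disjoint}, $n_0\ge2m-t-1$ terms remain. None has label zero,
and no two have opposite labels. Form as many disjoint pairs with equal labels
as possible, say $p_1$ of them. The other $n_1=n_0-2p_1$ terms have distinct
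labels, so $n_1\le m/2$.

Put $\sigma=\sqrt{2m}+1\le0.11m$. While more than $\sigma$ of these terms are
unused, two different two-element sets of them have the same label sum, and the
two sets are disjoint. Replacing each set by its sum gives a further pair with
equal nonzero labels. We obtain $p_2\ge(n_1-\sigma)/4$ pairs in this way. All
$p_1+p_2$ pairs $(a_i,b_i)$ together form a zero-sum free sequence. Write $y_i$
for the label of the $i$th pair.

Choose an index set $I_1$ such that the $v(a_i)$, $i\in I_1$, form a basis of
the span of all $v(a_i)$. Among the other indices choose $I_2$ such that the
$b_i-a_i$, $i\in I_2$, form a basis of the span of the $b_i-a_i$ with
$i\notin I_1$. Set aside one more index $i_0$, and let $F$ be the set of
remaining indices. Then
\[
f=\abs F\ge p_1+p_2-2t-1\ge\tfrac78m-\tfrac52t-\tfrac32-\tfrac14\sigma>\tfrac45m.
\]

The set $P=\sum_{i\in F}\{0,2y_i\}$ is not all of $\BZ/m\BZ$. Suppose it were.
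Take the terms $a_i$ for $i\in I_2$ and for a subset of $I_1$ that makes the
vector sum zero. Add the pair $i_0$ and a set of pairs from $F$ that makes the
label sum zero. The total is now a sum of differences $b_i-a_i$ with
$i\notin I_1$. It can be cancelled by replacing $a_i$ with $b_i$ for suitable
$i\in I_2$, which produces a nonempty zero sum.

Suppose the stabilizer $H$ of $P$ has order $h>1$, so that $3\le h\le m/3$. By
Kneser's theorem at most $m/h-2$ of the $y_i$, $i\in F$, lie outside $H$. By
Theorem \ref{group}(1) at most $h+t$ lie inside $H$. Then $f\le m/3+t+1$, which
is false. So $H$ is trivial.

Let $\pm y$ be the most frequent label in $F$ up to sign, and suppose it occurs
$b$ times. Then $F$ contains $j=\min(f-b,\lfloor f/2\rfloor)$ disjoint couples
$\{i,i'\}$ with $y_i\ne\pm y_{i'}$. For each of them $\{0,2y_i\}+\{0,2y_{i'}\}$
has four elements, so Kneser's theorem gives $m-1\ge1+f+j$. As $f>\frac45m$,
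this forces $j=f-b$, whence $b\ge2f-m+2$. At least $b-p_2$ of these $b$ pairs
are among the first $p_1$. Those all have the same label, say $y$, and
\[
b-p_2\ge2p_1+p_2-4t-m\ge\tfrac58m-5t-1-\tfrac14\sigma\ge\tfrac12(m+2t+1).
\]
The last step holds because $m/4-\sigma/2\ge0.195m\ge12t+3$. Finally, $y$ is a
generator, since otherwise more than $m/2$ summands $\{0,2y\}$ would make $P$
invariant under $\langle y\rangle$.
\end{proof}

The next lemma is a version of the binormal form of Enomoto, Frankl, Ito and
Nomura \cite{EFIN}.

\begin{lemma}\label{binormal}
Let $X$ be a sequence of $N\ge2t+3$ vectors in $\FT^t$. Let $W$ be the span of
their differences and let $v_0$ be one of them. If $\dim W\le j\le N-\dim W$,
then every element of $jv_0+W$ is a sum of exactly $j$ terms of $X$.
\end{lemma}
\begin{proof}
Take a largest family of disjoint pairs $(a_i,b_i)$ with independent
differences, and let $W'$ be the span of these differences. At least three terms
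are unused, and all unused terms are congruent modulo $W'$. Suppose some $a_i$
is not congruent to them. Among three unused terms there are two, $c$ and $c'$,
that are congruent modulo the span of the differences other than $b_i-a_i$.
Replacing $(a_i,b_i)$ by $(a_i,c)$ and $(b_i,c')$ then gives a larger family.
Hence all terms are congruent modulo $W'$, and $W'=W$. Now take any $j-\dim W$
unused terms and one suitably chosen term from each pair.
\end{proof}

\begin{proposition}\label{bulk}
There are a decomposition $G=V\times\langle u\rangle$ with $V\simeq\FT^r$ and
$u$ of order $2m$, a subspace $W\subseteq V$, and a subsequence $X$ of $A$ with
$N\ge2m-6r$ terms, all in $u+W$, such that the following holds. For
$r\le j\le N-r$, every element of $ju+W$ is a sum of exactly $j$ terms of $X$.
\end{proposition}
\begin{proof}
After an automorphism, the label in Lemma \ref{majority} is $1$. Let $X$ consist
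of all $N$ terms with this label, let $u$ be one of them, and let $W$ be the
span of their differences. Lemma \ref{binormal} with $j=m$ shows that
$v(u)\notin W$. So $u$ has order $2m$, and we take for $V$ a hyperplane of
$\FT^t$ that contains $W$ but not $v(u)$. In view of Lemma \ref{binormal}, only
the bound on $N$ remains to be proved. Note that $N-r<2m$, because $A$ is
zero-sum free.

By \eqref{disjoint}, at most $t$ terms have label $0$ or $-1$. Every other term
$x$ outside $X$ satisfies $2x=eu$ for an integer $e$ with $4\le\abs e\le m$.
From these terms choose $B_2$ whose images in $G/\langle u\rangle$ form a basis
of the span of all their images. Choose $B_1$ in the same way from the rest, and
let $B_0$ be what is left. Then $\abs{B_0}\ge n-N-3r-1$.

An \emph{arc} is a set of the form $\{g,g+u,\dots,g+ju\}$. The arc
$I=\{ju:r\le j\le N-r-3\}$ has $N-2r-2>m$ elements. For $B\subseteq B_0$
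consider
\[
P=I+\Sigma(B_1)+\Sigma(B),
\]
which meets exactly $2^{\abs{B_1}}$ cosets of $\langle u\rangle$. Every element
of $P+\{0,u,2u,3u\}$ is the sum of a nonempty subsequence disjoint from $B_2$.
This set therefore contains no full coset of $\langle u\rangle$, since $B_2$
would complete a zero sum. Any two translates of $I$ in the same coset
intersect. So $P$ meets each of its cosets in an arc that has more than $m$
points and misses at least four. For $x\in B_0\setminus B$ it follows that
\[
2\abs{(P+x)\setminus P}\ge\abs{(P+2x)\setminus P}\ge4\cdot2^{\abs{B_1}}.
\]
Thus each term added to $B$ increases the mean length of the arcs by at least
$2$. Taking $B=B_0$ gives
\[
N-2r-2+2(n-N-3r-1)\le2m-4,
\]
and hence $N\ge2m-6r$.
\end{proof}

\section{Integer-valued functions on codes}
We begin with a bound for codes that are triorthogonal in the sense of the
hypothesis below. It is close to the analogue of Kneser's theorem for codes in
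\cite{MZ}.

\begin{lemma}\label{triple}
Let $\mc J$ be a set of nonzero linear forms on a finite $\FT$-space $K$,
spanning a space of dimension $a$. If
$\sum_{\ell\in\mc J}\ell(c)\ell(c')\ell(c'')=0$ for all $c,c',c''\in K$, then
$\abs{\mc J}\ge8a/3$.
\end{lemma}
\begin{proof}
We may assume $\dim K=a$. The image of $K$ in $\FT^{\mc J}$ is orthogonal to all
coordinatewise products of two of its words. Hence $\abs{\mc J}\ge a+a'$, where
$a'$ is the dimension of the span of the bilinear forms $\ell\otimes\ell$.

For $Y\subseteq\mc J$ put $\omega_Y=\sum_{\ell\in Y}\ell\otimes\ell$. If $Y$ is
independent, the radical of $\omega_Y$ is the common kernel of $Y$, so
$\omega_Y$ determines $\langle Y\rangle$. Let $B\subseteq\mc J$ be a basis.
Taking $c''=c'$ gives $\omega_{\mc J}=0$. So $\omega_{\mc J\setminus B}=\omega_B$
is nondegenerate, and $\mc J\setminus B$ contains a second basis $B'$.

The linear relations among the $2a$ forms $\ell\otimes\ell$, $\ell\in B\cup B'$,
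correspond to the sets $Y\subseteq B$ with $\omega_Y=\omega_{Y'}$ for some
$Y'\subseteq B'$. These sets form a space $\mc Y$ under symmetric difference.
For $\ell$ lying in some member of $\mc Y$, let $P_\ell$ be the intersection of
the members containing $\ell$. If $\ell'\in P_\ell$, then no member contains
$\ell'$ without $\ell$; otherwise we could add it to a member containing $\ell$.
So the sets $P_\ell$ are equal or disjoint, and every member is a union of them.

Each member of $\mc Y$ has the same span as a subset of $B'$, and this property
passes to intersections. Hence $\langle P_\ell\rangle$ has two disjoint bases,
which forces $\abs{P_\ell}\ge3$. Therefore $\dim\mc Y\le a/3$ and $a'\ge5a/3$.
\end{proof}

The factor $1/3$ in $\gamma$ comes from the next proposition. Its first step
uses Jaeger's device of covering by independent sets \cite{Jaeger}. Its third
step refines Olson's group algebra argument \cite{Olson}, in the spirit of
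Ward's bound for divisible codes \cite{Ward}.

\begin{proposition}\label{adic}
Let $K$ be an $\FT$-space of dimension $\kappa$, let $\mc L$ be a set of nonzero
linear forms on $K$, and let $q\ge2$ be a power of $2$. Suppose that
$\phi,\psi\colon K\to\BZ$ satisfy $\phi(0)=0$ and the following conditions.
\begin{enumerate}
\item[(a)] $\phi$ is additive modulo $2$.
\item[(b)] $\phi(c)\not\equiv0\pmod q$ for $c\ne0$.
\item[(c)] $\phi-\psi$ is an integer combination of the functions $[\ell]$,
$\ell\in\mc L$, and $\psi$ is congruent to such a combination modulo some
integer $M>16(\max\psi-\min\psi)$.
\end{enumerate}
Then $4\kappa-\abs{\mc L}\le3(q-1)$, with equality only if $\kappa=q-1$.
\end{proposition}
\begin{proof}
The hypotheses pass to a subspace $K'$ when $\mc L$ is replaced by its set
$\mc L'$ of distinct nonzero restrictions. Put
$\beta(K')=4\dim K'-\abs{\mc L'}$. It suffices to treat the case in which
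$\beta(K')\le\beta(K)$ for all $K'$. Indeed, the general inequality follows by
passing to a subspace that maximizes $\beta$, and if equality holds then $K$ is
itself such a subspace.

Restriction to the annihilator of a $j$-dimensional subspace $F\subseteq K^*$
identifies the forms in each coset of $F$. By our assumption, therefore,
\begin{equation}\label{sparse}
\text{each coset of $F$ contains at most $4j+1$ members of $\mc L\cup\{0\}$.}
\end{equation}

\emph{Step 1: $\phi=\sum_{\ell\in\mc L}w_\ell[\ell]$ with all $4w_\ell\in\BZ$.}
Fix a nonzero $\mu\in K^*$, and let
$Y=\{\ell-\mu:\ell\in\mc L\cup\{0\},\ \ell\ne\mu\}$. By \eqref{sparse}, a
$j$-dimensional subspace contains at most $5j$ members of $Y$, and at most $4j$
if $\mu\in\mc L$. By Edmonds' covering theorem \cite[Chapter 11]{Oxley}, $Y$ is
then a union of five, respectively four, independent sets. For each of these
sets choose a vector of $K$ on which all its members equal $1$, and let $E$ be
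the span of the chosen vectors. On $E$, the form $\mu$ differs from every other
member of $\mc L\cup\{0\}$. So the operator
\[
\partial f(c)=\sum_{e\in E}(-1)^{\mu(e)}f(c+e)
\]
kills $[\ell]$ for every $\ell\in\mc L\setminus\{\mu\}$, while
$\partial[\mu](0)=-\abs E/2$.

If $\mu\notin\mc L$, then $\partial\phi=\partial\psi$ is divisible by $M$. It is
also a sum of at most $16$ differences of values of $\psi$, so it vanishes.
Hence the real Fourier coefficient of $\phi$ at $\mu$ is zero. As $\phi(0)=0$,
we get $\phi=\sum_{\ell\in\mc L}w_\ell[\ell]$ with rational $w_\ell$. If
$\mu\in\mc L$, then $\abs E\le16$ and $w_\mu\abs E/2=-\partial\phi(0)$ is an
integer, which by (a) is even when $\abs E\ge4$. Thus $4w_\mu\in\BZ$.

\emph{Step 2: a lower bound for $\abs{\mc L}$.} For any vectors $c_i\in K$ and
bits $x_i\in\{0,1\}$,
\begin{equation}\label{expand}
\phi\Big(\sum_ix_ic_i\Big)=\sum_{T\ne\emptyset}\alpha_T\prod_{i\in T}x_i,
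\qquad
\alpha_T=(-2)^{\abs T-1}\sum_{\ell\in\mc L}w_\ell\prod_{i\in T}[\ell(c_i)].
\end{equation}
The $\alpha_T$ are integers by M\"obius inversion. By (a) they are even when
$\abs T\ge2$.

For $e=0,1,2$, let $\mc J_e$ be the set of $\ell$ for which $w_\ell$ has
denominator $2^e$ in lowest terms. Let $K_1$ be the common kernel of $\mc J_2$,
let $K_0$ be that of $\mc J_1\cup\mc J_2$, and put
\[
a_0=\dim K_0,\qquad a_1=\dim K_1/K_0,\qquad a_2=\dim K/K_1.
\]
By (b) the common kernel of $\mc L$ is zero, so $\abs{\mc J_0}\ge a_0$. The case
$\abs T=2$ of \eqref{expand} shows that the image of $K_1$ in $\FT^{\mc J_1}$ is
self-orthogonal, so $\abs{\mc J_1}\ge2a_1$. The case $\abs T=3$ shows that Lemma
\ref{triple} applies to $\mc J_2$. Therefore
\begin{equation}\label{length}
\abs{\mc L}\ge a_0+2a_1+\tfrac83a_2.
\end{equation}

\emph{Step 3: a lower bound for $q$.} Choose a basis $c_1,\dots,c_\kappa$ by
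extending a basis of $K_0$ first to $K_1$ and then to $K$. Give the vectors
chosen at the three stages the \emph{levels} $0,1,2$. Give a vector $c_i$ of
level $e$ the \emph{price} $\pi_i=2/(e+2)$. When $\alpha_T\ne0$, let $v_T$ be
its $2$-adic valuation. We claim that
\begin{equation}\label{price}
2^{v_T}\ge\sum_{i\in T}\pi_i.
\end{equation}
This is clear if $\abs T=1$. Otherwise $v_T\ge1$. If $e$ is the least level in
$T$, then only $\mc J_0,\dots,\mc J_e$ contribute to $\alpha_T$, so
$\abs T\le v_T+1+e\le(e+2)v_T$. Hence $\sum_{i\in T}\pi_i\le2v_T\le2^{v_T}$, as
claimed.

Work in $\FT[C_q]=\FT[\xi]/(\xi^q)$, where $1+\xi$ generates $C_q$. By (b), the
element $\Phi=\sum_{c\in K}(1+\xi)^{\phi(c)}$ has coefficient $1$ at the
identity of $C_q$, so $\Phi\ne0$. Put $\epsilon_T=(1+\xi)^{\alpha_T}-1$, which
is zero if $\alpha_T=0$ and is divisible by $\xi^{2^{v_T}}$ otherwise. By
\eqref{expand},
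\[
\Phi=\sum_{x\in\{0,1\}^\kappa}\ \prod_T\Big(1+\epsilon_T\prod_{i\in T}x_i\Big)
=\sum_{\mc T}\ \prod_{T\in\mc T}\epsilon_T.
\]
Here $\mc T$ runs over the families that cover $\{1,\dots,\kappa\}$, since every
other family is counted an even number of times. Some product on the right is
nonzero. For that cover, \eqref{price} gives
\begin{equation}\label{cost}
q-1\ge\sum_{T\in\mc T}2^{v_T}\ge a_0+\tfrac23a_1+\tfrac12a_2.
\end{equation}
Combining \eqref{length} and \eqref{cost}, we get
$3(q-1)+\abs{\mc L}\ge4\kappa+a_2/6$. This proves the inequality.

\emph{Step 4: equality.} Suppose equality holds. Then $a_2=0$ and
$\abs{\mc J_1}=2a_1$. Moreover, whichever basis was chosen, \eqref{price} is an
equality for every $T\in\mc T$.

Assume $a_1>0$. The image of $K$ in $\FT^{\mc J_1}$ is self-dual, so it contains
the all-one word. Choose the basis so that a vector $c_*$ of level $1$ maps to
this word, and take $T\in\mc T$ containing its index. If $T$ also contained a
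vector of level $0$, then $\sum_{i\in T}\pi_i<\abs T\le v_T+1\le2^{v_T}$. So all
of $T$ has level $1$, and $\frac23\abs T=2^{v_T}$ with $\abs T\le v_T+2$. This
forces $\abs T=3$ and $v_T=1$. But if $c,c'$ are the other two vectors indexed
by $T$, then
\[
\alpha_T\equiv2\sum_{\ell\in\mc J_1}[\ell(c)][\ell(c')]\equiv0\pmod4
\]
by self-orthogonality, a contradiction. Hence $a_1=0$ and $\kappa=a_0=q-1$.
\end{proof}

\section{Proof of Theorem \ref{group}}
Part (1) follows from Proposition \ref{uniform}. Part (2) follows from Theorem
\ref{small} when $\gamma(t)=0$, and otherwise from Proposition \ref{lower} with
$g=\gamma(t)$. For $t\le2$, part (3) is Olson's theorem for groups of rank at
most two.

Now let $t\ge3$, $m\ge70t$ and $r=t-1$. Suppose that $A$ is zero-sum free of
length at least $2m+r+\gamma(t)$, and take $V,u,W,X,N$ from Proposition
\ref{bulk}. Choose a power $q$ of $2$ with $7r\le q<14r$, and put $z=2m-q$. Then
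$r\le z\le N-r$, so there is $Z\subseteq X$ with $z$ terms and sum $zu$.

Let $K$ be the binary code formed by the subsequences of $A\setminus Z$ whose
sum lies in $\langle u\rangle$. Let $\kappa$ be its dimension and $\mc L$ its
set of nonzero coordinate forms. Then
\[
\kappa\ge\abs{A\setminus Z}-r\ge q+\gamma(t),\qquad \abs{\mc L}\le\kappa+r.
\]

For $c\in K$, the sum of $c\setminus X$ lies in $\psi(c)u+W$, where $\psi(c)$ is
determined modulo $2m$. By Proposition \ref{bulk},
$\psi(c)+j\not\equiv0\pmod{2m}$ for $r\le j\le N-r$, since otherwise $j$ terms
of $X$ would complete $c\setminus X$ to a zero sum. We can therefore choose the
integer $\psi(c)$ so that
\[
-r<\psi(c)<2m-N+r\le7r.
\]
In particular $\psi(0)=0$. Put $\phi(c)=\psi(c)+\abs{c\cap X}$. The sum of $c$
is then $\phi(c)u$. Since $\abs{c\cap X}\le N-z$, we have $-r<\phi(c)<q+r$.

We check the hypotheses of Proposition \ref{adic}. Modulo $2m$, both $\phi$ and
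$\psi$ are sums of $u$-coordinates of selected terms. This gives (a). It also
gives (c) with $M=2m$, because $16\cdot8r<2m$. For (b), the only multiples of
$q$ that $\phi$ could take are $0$ and $q$. If $c\neq0$ and $\phi(c)=0$, then
$c$ is a nonempty zero sum. If $\phi(c)=q$, then $c\cup Z$ is one. So (b) holds.

However, $3\gamma(t)\ge r-3$, and so
\[
4\kappa-\abs{\mc L}\ge3\kappa-r\ge3(q-1),\qquad\kappa\ge q.
\]
This contradicts Proposition \ref{adic} and proves (3). \qed

\section{Proof of Theorem \ref{ring}}
Put $F(j)=D(C_m\times C_2^j)$. Theorem \ref{deng} reads
\[
D(R)=k_1+\max_{0\le a\le k_2+k_4,\ 0\le b\le k_3}\big[F(t-a-2b)+2a+3b\big].
\]

For (1), let $F^*(j)=2m+j-1+\gamma(j)$. By Theorem \ref{group}, $F(j)=F^*(j)$
for $1\le j\le t$, while $F(0)=m\le2m-2=F^*(0)$. For all $j\ge0$,
\[
F^*(j+1)-F^*(j)\le2,\qquad F^*(j+2)-F^*(j)\le3.
\]
So the maximum is at most $F^*(s)+2(k_2+k_4)+3k_3$. If $s\ge1$, this value is
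attained by taking $a$ and $b$ as large as possible. If $s=0$, both inequalities
above are equalities at $j=0$, and the value is attained by then lowering $a$ or
$b$ by one. This is possible because $t\ge1$. We obtain the formula for $D(R)$,
and subtracting $F^*(t)$ gives the formula for $\Delta(R)$.

For (2), we have $F(j)\le2m+2j-2$ for all $j\ge0$ by Theorem \ref{group}(1).
Equality holds at $j=1$, which lies between $s$ and $t$. Hence
$D(R)=k_1+2m+2t-2$, which is the stated formula for both $s=0$ and $s=1$. \qed

\section{Some corollaries of Theorem \ref{ring}}
We return to the two families in Deng's questions.

\begin{corollary}\label{poly}
Let $f\in\FT[x]$ be irreducible of degree $d\ge10$, and let $R=\FT[x]/(x^2f^2)$.
Then $D(R)=2^{d+1}+\lfloor(4d-5)/3\rfloor$. Moreover $\Delta(R)=0$ if
$d\equiv1\pmod3$, and $\Delta(R)=1$ otherwise.
\end{corollary}
\begin{proof}
Here $k_4=1$, the other $k_i$ vanish, and $U(R')\simeq C_{2^d-1}\times C_2^d$.
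Since $2^d-1\ge70(d+1)$, Theorem \ref{ring}(1) applies with $s=d$ and $t=d+1$.
\end{proof}

\begin{corollary}
Let $b=p_1^{e_1}\cdots p_s^{e_s}$ be odd, with $s\ge5$ distinct prime factors.
Suppose the numbers $\varphi(p_i^{e_i})/2$ are odd and pairwise coprime. Then
\[
\Delta(\BZ/4b\BZ)=\begin{cases}0&\text{if }s\equiv1\pmod3,\\
1&\text{otherwise,}\end{cases}
\qquad
\Delta(\BZ/8b\BZ)=\begin{cases}1&\text{if }s\equiv2\pmod3,\\
0&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
We have $U(\BZ/b\BZ)\simeq C_m\times C_2^s$ with $m=\varphi(b)/2^s$. At most one
of the numbers $\varphi(p_i^{e_i})/2$ equals $1$, so
$m\ge3\cdot5\cdot7\cdot11^{s-4}\ge70(s+2)$. Apply Theorem \ref{ring}(1) with
$t=s+1$ and with $t=s+2$.
\end{proof}

The cases listed in \cite{Deng} under these hypotheses have $s\le4$. The last
corollary, an instance of Theorem \ref{ring}(2), has no size condition.

\begin{corollary}
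If $p>3$ is a prime with $p\equiv3\pmod4$, then
$D\big(\BZ/p\BZ\times(\BZ/4\BZ)^k\big)=p-1+2k$ for every $k\ge0$.
\end{corollary}

\section{Further Direction}
Theorem \ref{ring} does not evaluate $D(R)$ for every finite ring. It does not
apply when $U(R)$ has an element of order $4$ or a noncyclic odd part, so Deng's
questions remain open in general. The degrees $5\le d\le9$ also lie outside
Corollary \ref{poly}.

By Proposition \ref{sharp}, the hypothesis $m\ge70t$ has the right order of
magnitude. We have not tried to optimize the constant.

\begin{question}
For exactly which pairs $(m,t)$ is $D(C_m\times C_2^t)=2m+t-1+\gamma(t)$?
\end{question}

The Golay code rules out a uniform upper bound of this form, but a weaker one
may hold.

\begin{question}
Is $D(C_m\times C_2^t)\le2m+\frac32(t-1)$ for all odd $m$ and all $t\ge1$?
\end{question}

A positive answer would remove the hypothesis $k_3=0$ from Theorem
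\ref{ring}(2).

\end{document}
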